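\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\len}{\operatorname{length}}
\newcommand{\gr}{\operatorname{gr}}
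\newcommand{\ty}[2]{\mathsf{#1}_{#2}}

\begin{document}
\title{Length in restricting minimal representations to dual pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, in terms of a complex nilpotent orbit, for big theta lifts to have uniformly bounded length. It shows that the exceptional theta lifts of the magic triangle have finite, indeed bounded, length for all real forms. The one exception is $(\ty D4,\ty D4)$ in $\ty E8$, where no bound exists.
\end{abstract}

\section{Statement of main results}
\label{sec:main}

This article concerns the finite length problem for theta lifts of real reductive groups. The setting we have chiefly in mind is the following:
\begin{enumerate}
\item[$\cdot$] $(G',G'')$ is an arbitrary real form of a dual pair in an exceptional group $G$;
\item[$\cdot$] $\Pi$ is a minimal representation of $G$.
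\end{enumerate}
Finite length is the first half of Howe duality. In this setting it has been established for particular real forms, as we recall in Section \ref{sec:back}. We treat all real forms at once by adapting an idea of Kobayashi \cite{K22}, who bounded multiplicities in minimal representations by examining slices in the \emph{complex} minimal nilpotent orbit.

Let $G$ be a connected real semisimple Lie group with finite center, and $K$ the maximal compact subgroup given by a Cartan involution. Let $G'$ and $G''$ be commuting connected closed subgroups which are stable under this involution. Put $K'=K\cap G'$ and $K''=K\cap G''$. German letters denote \emph{complexified} Lie algebras. We assume that $\g'$ and $\g''$ are the Lie algebras of connected algebraic subgroups $G'_\C$ and $G''_\C$ of $\operatorname{Int}\g$, and we set
\[
\h=\g'+\g'',\qquad H_\C=G'_\C G''_\C .
\]
We write $\Irr(G)$ for the set of irreducible $(\g,K)$-modules, $U(\g)$ for the enveloping algebra, and $Z(\g)$ for its center.

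Fix $\Pi\in\Irr(G)$. For $\pi\in\Irr(G')$ with contragredient $\pi^\vee$, consider the $(\g'',K'')$-modules
\[
\Theta_j(\pi):=H_j(\g',K';\Pi\otimes\pi^\vee),\qquad \Theta(\pi):=\Theta_0(\pi).
\]
Then $\pi\boxtimes\Theta(\pi)$ is the largest $\pi$-isotypic quotient of $\Pi$. One calls $\Theta(\pi)$ the \emph{big theta lift} of $\pi$.

\begin{definition}
The lifting from $G'$ to $G''$ has the \emph{bounded length property} if
\[
\sup_{\pi\in\Irr(G')}\len\Theta(\pi)<\infty .
\]
\end{definition}

We identify $\g^*$ with $\g$ by the Killing form $\kappa$. The associated variety of $\Ann\Pi\subset U(\g)$ is the closure of a single nilpotent orbit, denoted by $\OO(\Pi)$. For a minimal representation it is the minimal orbit $\OO_{\min}$.

Recall the chain of Deligne--Gross \cite{DG}:
\[
\ty A1\subset\ty A2\subset\ty G2\subset\ty D4\subset\ty F4\subset\ty E6\subset\ty E7\subset\ty E8 .
\]
The \emph{magic triangle} is formed by taking the centralizer of one member in a later one. Below we list, up to order, the resulting pairs $(\g',\g'')$ with $\g$ exceptional and $\g''\ne0$, leaving out only $(\ty D4,\ty D4)$ in $\ty E8$. The symbol $\ty Tr$ stands for an $r$-dimensional torus.

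\begin{center}
\begin{tabular}{c|c|l}
$\g$ & $\dim\OO_{\min}$ & $(\g',\g'')$\\ \hline
$\ty G2$ & $6$ & $(\ty A1,\ty A1)$\\
$\ty F4$ & $16$ & $(\ty A1,\ty C3)$, $(\ty A2,\ty A2)$, $(\ty G2,\ty A1)$\\
$\ty E6$ & $22$ & $(\ty A1,\ty A5)$, $(\ty A2,2\ty A2)$, $(\ty G2,\ty A2)$, $(\ty D4,\ty T2)$\\
$\ty E7$ & $34$ & $(\ty A1,\ty D6)$, $(\ty A2,\ty A5)$, $(\ty G2,\ty C3)$, $(\ty D4,3\ty A1)$,\\
 & & $(\ty F4,\ty A1)$, $(\ty E6,\ty T1)$\\
$\ty E8$ & $58$ & $(\ty A1,\ty E7)$, $(\ty A2,\ty E6)$, $(\ty G2,\ty F4)$
\end{tabular}
\end{center}

\begin{theorem}
\label{thm:exc}
Suppose that $\OO(\Pi)=\OO_{\min}$, and that $(\g',\g'')$ is one of the following:
\begin{enumerate}
\item[$\cdot$] one of the seventeen pairs in the table;
\item[$\cdot$] $(\ty D5,\ty T1)$ in $\ty E6$;
\item[$\cdot$] $(\so_{12-k},\so_k\oplus\fsl_2)$ in $\so_{12}\oplus\fsl_2\subset\ty E7$, with $k=2,3,5$.
\end{enumerate}
Then there is a constant $C$ such that
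\[
\len\Theta_j(\pi)\le C\qquad\text{for all $\pi\in\Irr(G')$ and all $j\ge0$.}
\]
The same holds with $G'$ and $G''$ interchanged. Both assertions also hold for the corresponding complex groups regarded as real groups, when $\OO(\Pi)=\OO_{\min}\times\OO_{\min}$.
\end{theorem}

No condition is placed on the real forms, and $G$ need not be linear. The pair that we left out behaves differently:

\begin{theorem}
\label{thm:D4}
Suppose that $\OO(\Pi)=\OO_{\min}$ and that $(\g',\g'')$ is $(\ty D4,\ty D4)$ in $\ty E8$. Then the bounded length property fails in both directions, whatever the real forms.
\end{theorem}

Both theorems come from a criterion which is valid for every $\Pi$. For $x$ in an orbit $\OO$, we write $\g'\cdot x$ for the subspace $[\g',x]$ of $T_x\OO$. The symbol $\perp$ refers to the Kirillov--Kostant--Souriau form $\omega$.

\begin{theorem}
\label{thm:crit}
Let $\Pi\in\Irr(G)$ and $\OO=\OO(\Pi)$. The following five conditions are equivalent:
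\begin{enumerate}
\item[\rm(i)] The lifting from $G'$ to $G''$ has the bounded length property.
\item[\rm(ii)] The length of $\Theta_j(\pi)$ is bounded independently of $\pi$ and $j$.
\item[\rm(iii)] $(U(\g)/\Ann\Pi)^{G'_\C}$ is a finitely generated left $Z(\g')U(\g'')$-module.
\item[\rm(iv)] $\C[\overline\OO]^{H_\C}$ is a finitely generated $\C[\g']^{G'_\C}$-module.
\item[\rm(v)] $(\g'\cdot x)^\perp\subset\g'\cdot x+\g''\cdot x$ for all $x$ in a dense open subset of $\OO$.
\end{enumerate}
\end{theorem}

Thus the bounded length property depends only on $\g'$, $\g''$ and $\OO(\Pi)$. If it holds for one real form and one $\Pi$, then it holds for every real form and every representation with the same orbit. The criterion applies to non-minimal representations as well.

\begin{example}
Let $\g=\so(W)$ or $\mathfrak{sp}(W)$, and let $\g'$, $\g''$ correspond to the summands of an orthogonal decomposition $W=W'\oplus W''$. Suppose that $x^2=0$ on $\OO(\Pi)$. By classical invariant theory, $\C[\g]^{H_\C}$ is finite over the algebra generated by traces of words in $x$ and the projector $P$ onto $W'$. When $x^2=0$, each such trace is either constant or equal to some $\operatorname{tr}(PxP)^m$. Hence (iv) holds, and the lifts have bounded length in both directions.
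\end{example}

\begin{remark}
(1) Theorem \ref{thm:exc} extends to groups with finitely many components. An irreducible module restricts to the identity component with length at most the number of components, and the lift for the full group is a quotient of the lift for the identity component.

\noindent
(2) The bound for $\Theta(\pi)$ also holds for smooth lifts. Indeed, $\Theta(\pi)$ has dense image in the Hausdorff $G'$-coinvariants of $\Pi^\infty\widehat\otimes(\pi^\vee)^\infty$. Since $\Theta(\pi)$ is admissible, this image is the whole space of $K''$-finite vectors.

\noindent
(3) We do not prove the second half of Howe duality, namely the uniqueness of the irreducible quotient of $\Theta(\pi)$, and our constant $C$ is not explicit.
\end{remark}

Section \ref{sec:back} reviews earlier work and states the results that we quote. The proofs of Theorems \ref{thm:exc}, \ref{thm:D4} and \ref{thm:crit} occupy Section \ref{sec:proof}.

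\section{Background and motivation}
\label{sec:back}

\subsection{Finite length of theta lifts}

For dual pairs acting on the oscillator representation, Howe \cite{H89} proved that a non-zero $\Theta(\pi)$ has finite length and a unique irreducible quotient. His proof rests on the Fock model and classical invariant theory.

For exceptional groups, pairs with a compact member were studied by Huang--Pand\v zi\'c--Savin \cite{HPS} and Loke \cite{Lo}, among others. Growing multiplicities for a form of $(\ty D4,\ty D4)$ with a compact member already occur in \cite{Lo}. Li \cite{Li} determined correspondences of infinitesimal characters.

When neither member is compact, finite length has been proved family by family. Baki\'c--Loke--Savin \cite{BLS} treated pairs in quaternionic groups formed by split $\ty G2$ and a group of split rank one. Savin \cite{S} treated long-root $SL_2$ pairs in split groups. The broadest result known to us is that of Loke--Savin \cite{LS}, who obtained finite length for thirteen dual pairs in the split groups of types $\ty E6$, $\ty E7$ and $\ty E8$. They show that lifts of compact types are finitely generated, and then use the correspondence of infinitesimal characters. These results leave the following open:

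\begin{problem}
\label{prob}
Do exceptional big theta lifts have finite length for all real forms? For which pairs is the length bounded independently of $\pi$?
\end{problem}

Theorem \ref{thm:exc} answers the first question for the pairs listed there, and Theorem \ref{thm:crit} answers the second in general. Neither proof needs the correspondence of infinitesimal characters as an input.

\subsection{Multiplicities and coisotropic actions}

An action of a group $L$ on a symplectic manifold is \emph{coisotropic} if $(\mathfrak l\cdot x)^\perp\subset\mathfrak l\cdot x$ at generic points $x$. Kobayashi \cite{K22} verified this condition on slices in $\OO_{\min}$ for all symmetric subgroups. He deduced a bound on multiplicities from the following theorem of Kitagawa.

\begin{fact}[{\cite[Thm.~1.2]{Ki}}]
\label{fact:coiso}
Let $L$ be a connected reductive subgroup of $G$ whose Lie algebra is algebraic. Let $\Pi\in\Irr(G)$ and $\OO=\OO(\Pi)$. The following are equivalent: the multiplicities of $\Pi|_L$ are bounded; $\C[\overline\OO]^{L_\C}$ is Poisson-commutative; $L_\C$ acts coisotropically on $\OO$.
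\end{fact}

For $\g''=0$, length is the same as multiplicity and condition (v) is coisotropy. In this degenerate case Theorem \ref{thm:crit} reduces to Kitagawa's results.

For $\g''\neq0$, coisotropy of $H_\C$ is not enough. It bounds each multiplicity of $\pi'\boxtimes\pi''$ as a quotient of $\Pi$, but it controls neither the number of partners of $\pi'$ nor the lower layers of $\Theta(\pi')$. For instance, take $G'=\{e\}$ and $G''=K$, with $\Pi$ minimal. The action is coisotropic by \cite{K22}, while the lift $\Pi|_K$ has infinite length. Condition (v) is the refinement that is needed.

\subsection{The algebra $U(\g)^{G'_\C}$}

The algebra $U(\g)^{G'_\C}$ contains $U(\g'')$ and acts on each $\Theta_j(\pi)$ through $\Pi$. We quote two more theorems of Kitagawa.

\begin{fact}[{\cite[Thm.~7.18]{Ki2}}]
\label{fact:len}
There is a constant $C_1$ such that $\Theta_j(\pi)$ has length at most $C_1$ as a $U(\g)^{G'_\C}$-module, for all $\pi\in\Irr(G')$ and all $j$.
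\end{fact}

\begin{fact}[{\cite[Sect.~1, property (b$'$), and Sect.~5]{Ki}}]
\label{fact:faith}
If $T\in U(\g)^{G'_\C}$ annihilates $\Hom_{G'}(\Pi^\infty,\pi^\infty)$ for every $\pi\in\Irr(G')$, then some power of $T$ lies in $\Ann\Pi$.
\end{fact}

The space $\Hom_{G'}(\Pi^\infty,\pi^\infty)$ embeds in the dual of $\Theta(\pi)$. So Fact \ref{fact:faith} applies to any $T$ that annihilates all the $\Theta(\pi)$.

For the oscillator representation, classical invariant theory describes the invariant operators in terms of $\g''$, and Fact \ref{fact:len} then bounds the length, cf.\ \cite{Ki2}. Our task is to replace that description by an argument which works for any nilpotent orbit. We shall also need:

\begin{lemma}
\label{lem:tensor}
For a finite-dimensional representation $F$ of $G''$, the length of $F\otimes\tau$ is bounded as $\tau$ runs over $\Irr(G'')$.
\end{lemma}

\begin{proof}
By Casselman's theorem, $\tau$ embeds in a principal series representation. The tensor product of the latter with $F$ is filtered by at most $(\dim F)^2$ principal series representations. The lengths of these are uniformly bounded \cite[Prop.~4.1]{KO}.
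\end{proof}

\section{Commuting actions on nilpotent orbits}
\label{sec:proof}

\subsection{Generalities: two moment maps}

Let $\OO$ be a nilpotent orbit in $\g$. The moment maps $\mu'\colon\OO\to\g'$ and $\mu''\colon\OO\to\g''$ are the orthogonal projections, and we write $x'=\mu'(x)$, $x''=\mu''(x)$. Put
\[
V'=\g'\cdot x,\quad V''=\g''\cdot x,\qquad
d'=\dim\mu'(\OO),\quad d''=\dim\mu''(\OO).
\]
From $\omega([\xi,x],[\eta,x])=\kappa(x,[\xi,\eta])$ we get
\[
\ker d\mu'_x=V'^\perp,\qquad V''\subset V'^\perp,\qquad
\operatorname{rank}\omega|_{V'}=\dim G'_\C\cdot x' .
\]
In particular, $\dim V'=d'$ for generic $x$. Each fiber of $\g'\to\g'/\!/G'_\C$ consists of finitely many orbits. Hence, for generic $x$,
\begin{equation}
\label{eq:rad}
\dim(V'\cap V'^\perp)=d'-\dim G'_\C\cdot x'
=\dim\bigl(\text{image of $\OO$ in }\g'/\!/G'_\C\bigr).
\end{equation}
The same formulas hold for $\g''$ and for $\h$. As $\dim V'^\perp=\dim\OO-d'$, we obtain:

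\begin{lemma}
\label{lem:dim}
If $d'+d''\ge\dim\OO$, then $V'^\perp=V''$ for generic $x$. Hence condition {\rm(v)} holds for both $(\g',\g'')$ and $(\g'',\g')$.
\end{lemma}

\subsection{Invariant functions}

We introduce one more condition, on Poisson brackets:
\begin{equation}
\tag{P}
\{f,p\}=0\quad\text{for all $f\in\C[\overline\OO]^{H_\C}$ and $p\in\C[\overline\OO]^{G'_\C}$.}
\end{equation}
The next proposition is a relative version of the finiteness of the invariant moment map for coisotropic actions (Losev \cite{Los}; see \cite[Sect.~9]{Ki}). We give a direct proof.

\begin{proposition}
\label{prop:geo}
For $\OO=\OO(\Pi)$, one has {\rm(v)} $\Leftrightarrow$ {\rm(P)} and {\rm(P)} $\Rightarrow$ {\rm(iv)}.
\end{proposition}

\begin{proof}
(v) $\Rightarrow$ (P). Taking orthogonal complements, (v) reads $(\h\cdot x)^\perp\subset V'$. The Hamiltonian vector of an $H_\C$-invariant $f$ lies in $(\h\cdot x)^\perp$. It is therefore tangent to the $G'_\C$-orbit at generic points, and so it kills $p$.

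(P) $\Rightarrow$ (iv). Let $f\in\C[\g]^{H_\C}$ be homogeneous of positive degree, and let $x\in\overline\OO$ be such that $x'$ is nilpotent in $\g'$. By the Nullstellensatz, the Reynolds operator and the graded Nakayama lemma, it suffices to show that $f(x)=0$. Both the hypothesis and the conclusion involve only values of $G'_\C$-invariants. So we may assume that $G'_\C\cdot x$ is closed. Its stabilizer $S$ is then reductive.

Let $y\in\g$ be the gradient of $f$ at $x$, and put $v=[x,y]$. The vector $v$ is fixed by $S$. By (P),
\[
dp_x(v)=\{f,p\}(x)=0\qquad\text{for all }p\in\C[\g]^{G'_\C}.
\]
Let $I\subset\C[\g]$ be the ideal of the closed orbit $G'_\C\cdot x$. The invariants of $I$ map onto the invariants of $I/I^2$. Thus every $S$-invariant covector at $x$ that vanishes on $[\g',x]$ is of the form $dp_x$. Since $v$ is $S$-fixed and $S$ is reductive, it follows that
\[
[x,y]=[x,\xi]\qquad\text{for some }\xi\in\g'.
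\]
The $G'_\C$-invariance of $f$ says that $[x,y]$ is orthogonal to $\g'$. Projecting to $\g'$, we get $[x',\xi]=0$.

A nilpotent element of a reductive Lie algebra is orthogonal to its centralizer. We apply this first to $x$ and $y-\xi$, and then to $x'$ and $\xi$. With Euler's identity, this gives
\[
(\deg f)f(x)=\kappa(x,y)=\kappa(x,\xi)=\kappa(x',\xi)=0 .
\]

(P) $\Rightarrow$ (v). By (P), the algebra $\C[\overline\OO]^{H_\C}$ is Poisson-commutative. So $H_\C$ acts coisotropically, by Fact \ref{fact:coiso}. Formula \eqref{eq:rad} for $\h$ then shows that, for generic $x$, the space $(\h\cdot x)^\perp$ is spanned by the Hamiltonian vectors of functions in $\C[\h]^{H_\C}$. By (iv), these functions are algebraic over $\C[\g']^{G'_\C}$ on $\OO$. At generic points their Hamiltonian vectors therefore lie in $V'$. Thus $(\h\cdot x)^\perp\subset V'$, which is (v).
\end{proof}

\subsection{Slices in the minimal nilpotent orbit}

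In this subsection $\g$ is simple and $\OO=\OO_{\min}$. Choose Cartan subalgebras $\ft'\subset\g'$ and $\ft''\subset\g''$, and a Cartan subalgebra $\ft$ of $\g$ containing both. Weights are identified with elements of the Cartan subalgebras by $\kappa$.

\begin{lemma}
\label{lem:slice}
Let $\Psi$ consist either of one long root of $\g$, or of three long roots with sum zero. Assume that no element of $\Psi$ vanishes on $\ft'$ or on $\ft''$. Let $\fa'\subset\ft'$ be the span of the restrictions of the elements of $\Psi$. Then
\[
d'\ge\dim\fa'+\#\{\text{roots of $\g'$ not orthogonal to $\fa'$}\},
\]
and likewise for $d''$.
\end{lemma}

\begin{proof}
The root vectors for $\pm\Psi$ generate a subalgebra $\fsl_2$ or $\fsl_3$, whose traceless matrices of rank one lie in $\OO_{\min}$. The diagonal part of such a matrix can be any traceless diagonal matrix. The off-diagonal entries have non-zero $\ft''$-weights, so they are orthogonal to $\g'$. Hence $\mu'(\OO_{\min})$ contains $\fa'$, and therefore $G'_\C\cdot\fa'$. The dimension of this set is the stated number.
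\end{proof}

\begin{proposition}
\label{prop:list}
For each pair in Theorem \ref{thm:exc}, one has $d'+d''\ge\dim\OO_{\min}$.
\end{proposition}

\begin{proof}
\emph{Case 1. One member has rank one.} We postpone $(\ty G2,\ty A1)$ to Case 4. For the other pairs, $\g/\h$ has an irreducible summand whose highest weight is non-zero on both members. This weight is the restriction of a long root $\gamma$, and we take $\Psi=\{\gamma\}$. The table gives the restriction of $\gamma$ to the other member, in Bourbaki's numbering, and the bounds from Lemma \ref{lem:slice}. In the first row the other member is the short-root $\ty A1$.
\begin{center}
\begin{tabular}{c|c|c|c}
$\g$ & $(\g',\g'')$ & weight & $d'+d''\ge$\\ \hline
$\ty G2$ & $(\ty A1,\ty A1)$ & $3\varpi_1$ & $3+3$\\
$\ty F4$ & $(\ty A1,\ty C3)$ & $\varpi_3$ & $3+13$\\
$\ty E6$ & $(\ty A1,\ty A5)$ & $\varpi_3$ & $3+19$\\
$\ty E7$ & $(\ty A1,\ty D6)$ & $\varpi_6$ & $3+31$\\
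$\ty E8$ & $(\ty A1,\ty E7)$ & $\varpi_7$ & $3+55$\\
$\ty E7$ & $(\ty F4,\ty A1)$ & $\varpi_4$ & $31+3$\\
$\ty E6$ & $(\ty D5,\ty T1)$ & $\varpi_5$ & $21+1$\\
$\ty E7$ & $(\ty E6,\ty T1)$ & $\varpi_1$ & $33+1$
\end{tabular}
\end{center}

\emph{Case 2. $\g'=\ty A2$.} For $\g=\ty F4,\ty E6,\ty E7,\ty E8$ we have
\[
\g=\fsl_3\oplus\mathfrak l\oplus(\C^3\otimes J)\oplus(\C^3\otimes J)^*,
\]
where $\mathfrak l=\g''$ is $\ty A2$, $2\ty A2$, $\ty A5$, $\ty E6$, respectively. Let $\varepsilon_1,\varepsilon_2,\varepsilon_3$ be the weights of $\C^3$. We take $\Psi=\{\varepsilon_i+w_i\}$, with the following weights $w_i$ of $J$.
\begin{center}
\begin{tabular}{c|c|l}
$\mathfrak l$ & $J$ & $w_1,\ w_2,\ w_3$\\ \hline
$\ty A2$ & $S^2\C^3$ & $2\delta_1,\ 2\delta_2,\ 2\delta_3$\\
$2\ty A2$ & $\C^3\otimes(\C^3)^*$ & $\delta_1-\delta_2',\ \delta_2-\delta_3',\ \delta_3-\delta_1'$\\
$\ty A5$ & $\Lambda^2\C^6$ & $\delta_1+\delta_5,\ \delta_2+\delta_6,\ \delta_3+\delta_4$\\
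$\ty E6$ & $\C^{27}$ & those of $2\ty A2\subset 3\ty A2\subset\ty E6$
\end{tabular}
\end{center}
The roots of $\mathfrak l$ orthogonal to all the $w_i$ form a system of type $\emptyset$, $\emptyset$, $3\ty A1$, $\ty D4$, respectively. Hence $d'\ge8$, and $d''\ge 8,14,26,50$.

\emph{Case 3. $\g'=\ty G2$ and $\g=\ty E6,\ty E7,\ty E8$.} Here $\g'$ contains the $\fsl_3$ of Case 2 and has the same Cartan subalgebra. The centralizer $\g''\subset\mathfrak l$ is the diagonal $\ty A2$, $\ty C3$, or $\ty F4$. In the first two cases $\ft''$ is defined by $\delta_i'=\delta_i$ and by $\delta_{i+3}=-\delta_i$, respectively. In the third, the diagonal of $2\ty A2$ is the short-root $\ty A2$ of $\ty F4$.

We keep the set $\Psi$ of Case 2. The $w_i$ restrict to three roots of $\g''$ with sum zero, which are short in $\ty C3$ and $\ty F4$. No root of $\ty A2$ or $\ty C3$ is orthogonal to all three, and exactly six roots of $\ty F4$ are. Hence $d'\ge14$, and $d''\ge8,20,44$.

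\emph{Case 4. $(\ty G2,\ty A1)$ in $\ty F4$.} In the notation of Case 2, $\g''=\so_3\subset\mathfrak l$, and we may assume that $\delta_1$ is non-zero on $\ft''$. Put $\gamma=\varepsilon_1+2\delta_1$ and $\beta=\varepsilon_2-\varepsilon_3$. Lemma \ref{lem:slice} with $\Psi=\{\gamma\}$ gives $d''\ge3$.

The long roots $\gamma$ and $\beta$ are orthogonal, and
\[
\tfrac12(\gamma+\beta)=\delta_1-\varepsilon_3,\qquad \tfrac12(\gamma-\beta)=\delta_1-\varepsilon_2
\]
are roots. So we obtain a subalgebra $\mathfrak{sp}_4\simeq S^2\C^4$, whose non-zero squares lie in $\OO_{\min}$. Take $x=u^2$, where $u$ is a sum of non-zero vectors of weights $\gamma/2$, $-\gamma/2$ and $\beta/2$. The components of $x$ with $\ft''$-weight zero are a non-zero multiple of $\gamma$ and a root vector $e_\beta\in\g'$. Thus $x'=c\,\varepsilon_1+e_\beta$ with $c\ne0$.

The only roots of $\ty G2$ orthogonal to $\varepsilon_1$ are $\pm\beta$. So $x'$ is regular and not nilpotent. Since $\mu'(\OO_{\min})$ is a cone, $d'\ge 12+1$.

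\emph{Case 5. $(\ty D4,\ty T2)$ in $\ty E6$.} The quotient $\g/\h$ is the sum of the three $8$-dimensional representations of $\ty D4$, twisted by characters $\pm\chi_i$ of $\ty T2$ with $\chi_1+\chi_2+\chi_3=0$. Take $\Psi=\{w_i+\chi_i\}$, with
\[
w_1=(1,0,0,0),\quad w_2=\tfrac12(-1,1,1,1),\quad w_3=\tfrac12(-1,-1,-1,-1).
\]
Exactly six roots of $\ty D4$ are orthogonal to all the $w_i$. Hence $d'\ge2+18$ and $d''\ge2$.

\emph{Case 6. $(\so_{12-k},\so_k\oplus\fsl_2)$ in $\ty E7$, $2\le k\le5$.} For $k=4$ this is $(\ty D4,3\ty A1)$. By the slice for $(\ty A1,\ty D6)$ in Case 1, the projection of $\OO_{\min}$ to $\fsl_2\oplus\so_{12}$ contains $(c\,h_0,cR)$ for every $c\neq0$. Here $h_0\ne0$ is a fixed semisimple element, and $R$ is any skew matrix with $R^2=-1$ and a prescribed Pfaffian.

Write $\C^{12}=\C^{12-2k}\oplus\C^k\oplus\C^k$, with $\so_k$ acting on the last summand. For $Y$ generic in a Cartan subalgebra of $\so_k$, choose a symmetric matrix $Z$ which commutes with $Y$ and satisfies $Z^2=1+Y^2$. Take
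\[
R=R_1\oplus\begin{pmatrix}Y&Z\\-Z&-Y\end{pmatrix},
\]
where $R_1$ is skew with $R_1^2=-1$, chosen so that $R$ has the right Pfaffian. Then $x'=c(R_1\oplus Y)$ and $x''=c(-Y,h_0)$.

The elements $x''$ are dense in a Cartan subalgebra of $\g''$, so $d''=\dim\so_k+3$. The elements $x'$ are dense in a toral subspace of dimension $\lfloor k/2\rfloor+1$. The roots orthogonal to this subspace are those of $\mathfrak{gl}_{6-k}$. For $k=2,3,4,5$ we get the bounds $30+4$, $28+6$, $25+9$, $21+13$.
\end{proof}

\subsection{From invariants to lengths}

Put $\cA=U(\g)/\Ann\Pi$ and $\cB=\cA^{G'_\C}$, and write $Z'=Z(\g')$, $U''=U(\g'')$. The image of $Z'$ is central in $\cB$.

\begin{proposition}
\label{prop:fg}
{\rm(iv)} implies {\rm(iii)}.
\end{proposition}

\begin{proof}
The algebra $\gr\cA$ is finitely generated, and its reduced quotient is $\C[\overline\OO]$. So (iv) implies that $(\gr\cA)^{H_\C}$ is finite over $\C[\g']^{G'_\C}=\gr Z'$. Each $H_\C$-isotypic component of $\gr\cA$ is finite over $(\gr\cA)^{H_\C}$. Lifting generators, we find:
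\begin{equation}
\label{eq:iso}
\text{each $G''_\C$-isotypic component of $\cB$ is finitely generated over $Z'$.}
\end{equation}

The algebra $\cB$ is finitely generated, because $\gr\cB=(\gr\cA)^{G'_\C}$ is. Choose a finite-dimensional $G''_\C$-stable generating subspace $E\ni1$, and put $\cB_n=Z'U''E^n$. Since $U''E=EU''$, the $\cB_n$ are $U''$-subbimodules. They satisfy $\cB_{n+1}=\cB_nE$, and their union is $\cB$.

Let $\fm$ be a maximal ideal of $Z'$. By \eqref{eq:iso}, the $U''$-bimodule $\cB/\fm\cB$ has finite multiplicities under the adjoint action of $G''_\C$. In particular its subalgebra of invariants is finite-dimensional. The center $Z(\g'')$ acts on both sides through this subalgebra. There are only finitely many irreducible Harish-Chandra bimodules with a given pair of infinitesimal characters, so $\cB/\fm\cB$ has finite length. Hence $\cB=\cB_n+\fm\cB$ for some $n$.

We apply Nakayama's lemma to the isotypic components of $\cB/\cB_n$, which is legitimate by \eqref{eq:iso}. As $E^{n+1}$ meets only finitely many components, there is $z\in Z'\setminus\fm$ with $zE^{n+1}\subset\cB_n$. Then $z\cB_{m+1}\subset\cB_m$ for all $m\ge n$.

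As $\fm$ varies, finitely many of these elements $z$ generate the unit ideal of $Z'$. Therefore $\cB_{m+1}=\cB_m$ for all large $m$, and $\cB=Z'U''E^m$.
\end{proof}

\begin{proposition}
\label{prop:len}
{\rm(iii)} implies {\rm(ii)}.
\end{proposition}

\begin{proof}
Write $\cB=Z'U''F$, with $F$ finite-dimensional and $G''_\C$-stable. Let $M$ be a composition factor of the $\cB$-module $\Theta_j(\pi)$. It is a $(\g'',K'')$-module, because $K''$ is connected. By Schur's lemma $Z'$ acts on $M$ by scalars. So $M$ is finitely generated over $U''$, and it has an irreducible quotient $q\colon M\to\tau$. The map
\[
M\to\Hom_\C(F,\tau)=F^*\otimes\tau,\qquad m\mapsto\bigl(b\mapsto q(bm)\bigr),
\]
is $\g''$-equivariant. It is injective: if $q(Fm)=0$, then $q(\cB m)=0$, and so $m=0$ by the simplicity of $M$.

By Lemma \ref{lem:tensor}, the length of $M$ over $U''$ is bounded by a constant which depends only on $F$ and $G''$. By Fact \ref{fact:len}, there are at most $C_1$ such factors $M$.
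\end{proof}

For the converse we pass from an identity in $\cB$ to a Poisson bracket. Kitagawa \cite{Ki} does this for polynomial identities. Here $\cB$ need not satisfy any polynomial identity, and we use instead that each $H_\C$-invariant acts on the lifts as an algebraic operator of bounded degree.

\begin{proposition}
\label{prop:conv}
{\rm(i)} implies {\rm(P)}.
\end{proposition}

\begin{proof}
Let $n\ge1$ bound the length of all the $\Theta(\pi)$. Take homogeneous $f\in\C[\g]^{H_\C}$ and $p\in\C[\g]^{G'_\C}$, and let $a,b\in U(\g)$ be their symmetrizations. Then $a$ acts on $\Theta(\pi)$ as a $(\g'',K'')$-endomorphism. So $1,a,\dots,a^n$ are linearly dependent as operators on $\Theta(\pi)$. Hence the alternating sum over the permutations of $\{0,\dots,n\}$,
\[
T=\sum_\sigma\operatorname{sgn}(\sigma)\,a^{\sigma(0)}\,b\,a^{\sigma(1)}\,b\cdots b\,a^{\sigma(n)},
\]
annihilates every $\Theta(\pi)$. By Fact \ref{fact:faith}, some power of $T$ lies in $\Ann\Pi$.

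Consider the homogeneous polynomial
\[
Q(t_1,\dots,t_n)=\prod_{0\le i<j\le n}(t_{i+1}+\dots+t_j)
\]
of degree $N=n(n+1)/2$. For a derivation $D$, let $Q[D](b)$ be obtained from $Q$ by replacing each monomial $t_1^{m_1}\cdots t_n^{m_n}$ with $D^{m_1}(b)\cdots D^{m_n}(b)$. Inserting $a$ just before the $i$-th factor $b$, minus inserting it just after, applies $\operatorname{ad}a$ to that factor. The Vandermonde formula therefore gives
\[
T=\pm Q[\operatorname{ad}a](b).
\]
The symbol of the right-hand side in degree $n\deg p+N(\deg f-1)$ is $\pm Q[D](p)$, where $D=\{f,\cdot\}$. A power of this symbol lies in $\gr\Ann\Pi$, so $Q[D](p)$ vanishes on $\overline\OO$.

Now replace $p$ by $p^k$, with $k\ge N$. We have $Q[D](p^k)=p^{nk-N}r(k)$, where $r$ is a polynomial in $k$ of degree at most $N$ with coefficients in $\C[\g]$. The coefficient of $k^N$ is $Q(1,\dots,1)(Dp)^N$, and $Q(1,\dots,1)\ne0$. If $p$ is non-zero on the irreducible variety $\overline\OO$, then $r(k)=0$ on $\overline\OO$ for all $k\geq N$, whence $Dp=0$ there. If $p$ vanishes on $\overline\OO$, then so does $Dp$, because $\overline\OO$ is a Poisson subvariety. In either case $\{f,p\}=0$ on $\overline\OO$.
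\end{proof}

\subsection{Proof of Theorems in Section \ref{sec:main}}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
The implication (ii) $\Rightarrow$ (i) is trivial. Propositions \ref{prop:geo}, \ref{prop:fg}, \ref{prop:len} and \ref{prop:conv} give
\[
\text{(P)}\Rightarrow\text{(iv)}\Rightarrow\text{(iii)}\Rightarrow\text{(ii)}\Rightarrow\text{(i)}\Rightarrow\text{(P)},
\qquad \text{(P)}\Leftrightarrow\text{(v)}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exc}]
By Proposition \ref{prop:list} and Lemma \ref{lem:dim}, condition (v) holds on $\OO_{\min}$ in both directions. For complex groups regarded as real groups, the Lie algebras and the orbit are doubled, and (v) holds on each factor. Theorem \ref{thm:crit} now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D4}]
Take a generic $x\in\OO_{\min}$. We have $\dim V'\le\dim\g'=28$, and $\dim(V'\cap V'^\perp)\le4$ by \eqref{eq:rad}. So the symplectic space $V'^\perp/(V'\cap V'^\perp)$ has dimension at least $58-28-4=26$.

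If (v) held, then $V''$ would map onto this space, since $V''\subset V'^\perp$. The rank of $\omega|_{V''}$ would then be at least $26$. But this rank is the dimension of an adjoint orbit of $\ty D4$, which is at most $24$. Hence (v) fails, and so does the bounded length property, by Theorem \ref{thm:crit}. The other direction is symmetric.
\end{proof}

\end{document}
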